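\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\n}{\mathbf{n}}

\title{Complete intersection theorems for $r$-partite $r$-uniform\\ hypergraphs with arbitrary part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
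We solve two intersection problems for $r$-partite $r$-uniform hypergraphs, with no restriction on $r$, on the intersection size $t$, or on the sizes of the parts.

First, we prove a conjecture of Pach and Tardos (2015). The product of the sizes of two cross $t$-intersecting families is maximized by a pair of Hamming balls, and only by such pairs if every part has at least three vertices. Second, we determine the maximum size of a non-trivial $t$-intersecting family. This completes the intersection problem of Frankl and Nie, which had been solved for equal parts, for large parts, and in special cases of $t$.
\end{abstract}

\section{Introduction}

Fix integers $r\ge t\ge1$ and $2\le n_1\le\dots\le n_r$, and put $X=[n_1]\times\dots\times[n_r]$. We regard a family $\F\subseteq X$ as an $r$-partite $r$-graph with parts of sizes $n_1,\dots,n_r$. Two families $\F,\G\subseteq X$ are \emph{cross $t$-intersecting} if every $a\in\F$ and every $b\in\G$ agree in at least $t$ coordinates. If this holds with $\G=\F$, then $\F$ is \emph{$t$-intersecting}.

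The study of these families goes back to Meyer~\cite{Meyer}, Frankl and F\"uredi~\cite{FF} and Deza and Frankl~\cite{DF}. For parts of equal size, Ahlswede and Khachatrian~\cite{AK98} and Frankl and Tokushige~\cite{FT} showed that the largest $t$-intersecting family is a ball in the following sense.

\begin{defn}
For $o\in X$, $W\subseteq[r]$ and $i\ge0$, the \emph{ball} $B(o,W,i)$ consists of the sequences that differ from $o$ in at most $i$ coordinates of $W$. A \emph{pair of balls} is a pair $B(o,W,i)$, $B(o,W,j)$ with $|W|=t+i+j$.
\end{defn}

A pair of balls is cross $t$-intersecting, and neither of its families can be enlarged. Write $y_u=n_u-1$, and let $e_k$ denote the $k$-th elementary symmetric polynomial. A ball with $W=[m]$ has size
\[
b(m,i)=n_{m+1}\cdots n_r\sum_{k=0}^{i}e_k(y_1,\dots,y_m).
\]

Call a cross $t$-intersecting pair \emph{extremal} if $|\F||\G|$ is as large as possible. Extremal pairs were studied by Moon~\cite{Moon} and by Frankl, Lee, Siggers and Tokushige~\cite{FLST}, among others. Pach and Tardos~\cite{PT} proved that if $n_1>t+1$, then every extremal pair is a pair of balls with $i=j=0$. For smaller parts the radii need not vanish, and they made the following conjecture.

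\begin{conj}[Pach and Tardos~\cite{PT}]\label{conj}
Some extremal pair is a pair of balls. If $n_1\ge3$, then every extremal pair is a pair of balls.
\end{conj}

Our first result confirms it.

\begin{thm}[Proof is in Section~\ref{sec:cross}]\label{thm:cross}
Let $r\ge t\ge1$ and $2\le n_1\le\dots\le n_r$. If $\F,\G\subseteq X$ are cross $t$-intersecting, then
\[
|\F||\G|\le\max_{\substack{i,j\ge0\\ i+j\le r-t}}b(t+i+j,i)\,b(t+i+j,j).
\]
If $n_1\ge3$, then equality holds only for pairs of balls.
\end{thm}

Unequal radii are needed. For $r=5$, $t=4$ and parts of size $3$, the radii $(1,0)$ give the product $11$, while equal radii give $9$.

Our second result is of Hilton--Milner type. A $t$-intersecting family is \emph{trivial} if there are $t$ coordinates on which all its members agree.

\begin{defn}[Frankl and Nie~\cite{FN}]
Let $\iota_0(t,n_1,\dots,n_r)$ be the maximum size of a non-trivial $t$-intersecting family $\F\subseteq X$.
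\end{defn}

Frankl and Nie, who list the parts in decreasing order, determined $\iota_0$ for $r=t+2$, and for equal parts when $t=1$ or the parts are large. They observed that for unequal parts no single expression gives the answer, already for $t=1$ and $r=4$. Hou and Hu~\cite{HH} settled equal parts completely, using a theorem of Bey and Engel~\cite{BE}, and settled $t=1$ for $r\le6$. In the wider setting of direct products, Kwan, Sudakov and Vieira~\cite{KSV} and Wang, Wu and Zhang~\cite{WWZ} treated $t=1$, and Yao, Cao and Wang~\cite{YCW} treated large parts.

We determine $\iota_0$ in all cases. For $t+2\le m\le r$ let
\[
h(m)=n_{m+1}\cdots n_r\bigl(n_{t+1}\cdots n_m-y_{t+1}\cdots y_m+y_1+\dots+y_t\bigr).
\]

\begin{thm}[Proof is in Section~\ref{sec:nontrivial}]\label{thm:nontrivial}
For all $t\ge1$, $r\ge t+2$ and $2\le n_1\le\dots\le n_r$,
\[
\iota_0(t,n_1,\dots,n_r)=\max\Bigl\{\max_{t+2\le m\le r}h(m),\ \max_{1\le i\le(r-t)/2}b(t+2i,i)\Bigr\}.
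\]
For $t=1$ the second inner maximum can be omitted.
\end{thm}

The case $t=1$ is also the non-trivial matching problem of~\cite{FN} for matching number one. Larger matching numbers are not treated here.

To describe the constructions, define families of subsets of $[r]$ by
\begin{align*}
\B(m,i)&=\{A:|[m]\setminus A|\le i\},\\
\cH(m)&=\{A:[t]\subseteq A,\ A\cap[t+1,m]\ne\emptyset\}\cup\{A:[m]\setminus\{u\}\subseteq A\text{ for some }u\le t\}.
\end{align*}
There are $b(m,i)$ sequences whose entries equal to $1$ occupy a member of $\B(m,i)$, and $h(m)$ for $\cH(m)$. The families obtained from $\cH(m)$ and from $\B(t+2i,i)$ with $i\ge1$ are $t$-intersecting and have no constant coordinate. This gives the lower bound in Theorem~\ref{thm:nontrivial}. Note that $\cH(t+2)=\B(t+2,1)$.

Both proofs use the generating set and pushing--pulling operations of Ahlswede and Khachatrian~\cite{AK96,AK97,AK99}, in the weighted form of Filmus~\cite{Filmus}. For equal parts and one family, the numerical conditions under which these operations give an improvement complement each other. For unequal parts or two families they do not, and our main work is to close the gap. For one family we use a random choice that combines two kinds of stars. For two families we show that the last relevant coordinate bounds the radii, and we transfer this bound to the first coordinate at which symmetry fails.

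\section{Shifting coordinate-wise}\label{sec:shifting}

For $a\in X$ let $\P(a)=\{u:a_u=1\}$, and let $\P(\F)=\{\P(a):a\in\F\}$. For $\U\subseteq2^{[r]}$ let $\U(\n)=\{a\in X:\P(a)\in\U\}$. Writing $y^C=\prod_{u\in C}y_u$, we have
\[
|\U(\n)|=w(\U):=\sum_{A\in\U}y^{[r]\setminus A}.
\]
We call $w(\U)$ the \emph{weight} and $\mu(\U)=w(\U)/|X|$ the \emph{measure} of $\U$. Set families $\U,\V$ are cross $t$-intersecting if $|A\cap B|\ge t$ for all $A\in\U$, $B\in\V$. In that case so are $\U(\n),\V(\n)$.

The shift $S^{(u)}_x$ replaces the entry $x$ in coordinate $u$ of a sequence by $1$, unless the result already lies in the family. It preserves size. Applied to both families, it preserves the cross $t$-intersecting property (cf.~\cite{FF}). A family fixed by all these shifts is \emph{coordinate-wise shifted}. The next two lemmas adapt the reduction in~\cite{FN} to two families and to unequal parts.

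\begin{lem}\label{lem:projection}
If $\F,\G$ are coordinate-wise shifted and cross $t$-intersecting, then $\P(\F),\P(\G)$ are cross $t$-intersecting up-sets.
\end{lem}

\begin{proof}
Replacing entries by $1$ keeps a sequence in its family, so the projections are up-sets. Given $a\in\F$ and $b\in\G$, replace $a_u$ by $1$ whenever $a_u=b_u\ne1$. The new member of $\F$ agrees with $b$ exactly on $\P(a)\cap\P(b)$.
\end{proof}

Call a set family \emph{admissible} if it is $t$-intersecting and has no member of size $t$.

\begin{lem}\label{lem:resistant}
Let $r\ge t+2$. If $\F\subseteq X$ is non-trivial and $t$-intersecting, then $|\F|\le w(\U)$ for some admissible $\U$.
\end{lem}

\begin{proof}
Apply shifts that change $\F$ and keep it non-trivial, for as long as possible. If the result is coordinate-wise shifted, take $\U=\P(\F)$. A member of size $t$ would lie in every other member and make $\F$ trivial.

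Otherwise let $R\ne\emptyset$ be the set of coordinates in which $\F$ is not shifted. For $u\in R$, some shift in coordinate $u$ makes $\F$ trivial. So $\F$ has a set $T$ of exactly $t-1$ constant coordinates, disjoint from $R$. Moreover, each coordinate $u\in R$ takes exactly two values on $\F$, and no two members differ only in $u$. We show that $\U=\B(t+2,1)$ works. If $|R|\ge3$, then
\[
\frac{|\F|}{|X|}\le\frac{2^{|R|-1}}{\prod_{u\in T\cup R}n_u}\le\frac4{n_1\cdots n_{t+2}}\le\mu(\B(t+2,1)).
\]

Let $|R|\le2$. Every pattern on $R$ that occurs in $\F$ also occurs with all other entries equal to $1$. Hence $|R|=2$ and exactly two patterns occur, differing in both coordinates. The two corresponding families on $[r]\setminus(T\cup R)$ are cross $1$-intersecting. Applying a fixed-point-free permutation in every coordinate maps one into the complement of the other, so their densities sum to at most $1$. Thus $|\F|/|X|\le1/(n_1\cdots n_{t+1})\le\mu(\B(t+2,1))$.
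\end{proof}

We write $A-v+u$ for $(A\setminus\{v\})\cup\{u\}$. For $u<v$, the usual shift $S_{uv}$ of a set family replaces $A$ by $A-v+u$ whenever $v\in A$, $u\notin A$ and the new set is absent. It preserves set sizes, up-sets and cross $t$-intersection~\cite{Frankl}. Since $y_u\le y_v$, it does not decrease weight. A set family fixed by all $S_{uv}$ is \emph{shifted}.

The next lemma is used only for the uniqueness in Theorem~\ref{thm:cross}. A \emph{pair of balls} in $2^{[r]}$ is a pair $\{A:|W\setminus A|\le i\}$, $\{A:|W\setminus A|\le j\}$ with $|W|=t+i+j$.

\begin{lem}\label{lem:reverse}
Let $t\ge2$.
\begin{itemize}
\item[(i)] If $S_{uv}$ turns cross $t$-intersecting up-sets $\U,\V$ into a pair of balls, then $\U,\V$ is a pair of balls.
\item[(ii)] If $n_1\ge3$ and $S^{(u)}_x$ turns cross $t$-intersecting families $\F,\G$ into a pair of balls, then $\F,\G$ is a pair of balls.
\end{itemize}
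\end{lem}

\begin{proof}
Let the resulting balls have support $W$ and radii $i,j$. For $u\in W$, let $\Gamma$ be the bipartite disjointness graph between the $i$-subsets and the $j$-subsets of $W-u$. It is connected, since $|W-u|\ge i+j+1$.

(i) If the shift moved any set, then $u\in W$ and $v\notin W$. For an $i$-set $C\subseteq W-u$, exactly one of $W\setminus C$ and $(W\setminus C)-u+v$ lies in $\U$. Call this choice the type of $C$, and define types of $j$-sets using $\V$. Adjacent vertices of $\Gamma$ have the same type, as otherwise we get an intersection of size $t-1$. So all types agree. Sets avoiding $u$ and $v$ are not affected by the shift. Hence $\U,\V$ contain all minimal members of the pair of balls on $W$, or all those of the pair on $W-u+v$. So they equal that pair.

(ii) If the shift moved any sequence, then $u\in W$ and the centre has entry $1$ there. Consider sequences on $[r]-u$ that differ from the centre in exactly $i$ coordinates of $W-u$. Exactly one of the entries $1,x$ extends such a sequence to a member of $\F$; call it the type. Elsewhere $\F$ coincides with its image. Define types for $\G$ likewise, with $j$ in place of $i$.

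Two such sequences have the same type if their sets of disagreement with the centre are adjacent in $\Gamma$ and they differ everywhere outside $W$. This relation is the tensor product of a blow-up of $\Gamma$ with complete graphs on at least three vertices, so it is connected. Thus all types agree, and $\F,\G$ is a pair of balls.
\end{proof}

\section{Generating sets and pushing--pulling}\label{sec:operations}

We first collect facts about symmetric polynomials.

\begin{lem}\label{lem:sym}
Let $y_1,\dots,y_k\ge1$. Put $e_c=e_c(y_1,\dots,y_k)$, $E_c=e_0+\dots+e_c$, and $g(c)=c\,e_c/e_{c-1}$ for $1\le c\le k+1$.
\begin{itemize}
\item[(i)] There is a random chain $C_0\subset C_1\subset\dots\subset C_k=[k]$ such that $\Pr(C_c=C)=y^C/e_c$ for every $c$-set $C$.
\item[(ii)] We have $g(c)\ge k-c+1$, and $0\le g(c)-g(c+1)\le\max_uy_u$ for $c\le k$.
\item[(iii)] The sequences $(e_c)$ and $(E_c)$ are log-concave. The ratios $e_c/e_{c-1}$ and $E_c/E_{c-1}$ do not decrease when a variable is increased or a new one is added.
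\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the normalized matching property of a product of weighted two-element chains, a case of the product theorem of Harper~\cite{Harper} and Hsieh and Kleitman~\cite{HK}. Part (ii) follows because $g(c)$ is the expectation of $\sum_{u\notin C_{c-1}}y_u$.

By (ii), $(e_c)$ is log-concave, and hence so is its sequence of partial sums. Adding a variable $y$ changes either sequence $(s_c)$ into $(s_c+ys_{c-1})$. By log-concavity, $(s_c+ys_{c-1})/(s_{c-1}+ys_{c-2})$ is non-decreasing in $y\ge0$.
\end{proof}

A family \emph{lives on} $[m]$ if membership of $A$ depends only on $A\cap[m]$. We then regard it as a subfamily of $2^{[m]}$ and compute weights there; its measure is unchanged. For the rest of this section, $\U,\V\subseteq2^{[m]}$ are shifted cross $t$-intersecting up-sets, possibly equal. From now on we write
\[
Y=y_m,\qquad p=\frac1{1+Y},\qquad y(\C)=\sum_{C\in\C}y^C .
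\]

The \emph{boundary} of $\U$ is
\[
\C(\U)=\{C\subseteq[m-1]:[m]\setminus C\in\U,\ [m-1]\setminus C\notin\U\}.
\]
To \emph{promote} $C\in\C(\U)$ is to add $[m-1]\setminus C$ to $\U$, which gains weight $Yy^C$. To \emph{discard} $C$ is to remove $[m]\setminus C$, which loses weight $y^C$. We say that $C\in\C(\U)$ and $C'\in\C(\V)$ \emph{conflict} if they are disjoint and $|C|+|C'|=m-t$.

\begin{lem}\label{lem:boundary}
Promote some boundary sets and discard some others, so that every set in conflict with a promoted set is discarded. Then the resulting families are cross $t$-intersecting.
\end{lem}

\begin{proof}
The only intersections that can be too small are those between $[m-1]\setminus C$ and $[m]\setminus C'$ or $[m-1]\setminus C'$, where $C,C'$ are boundary sets of the two families and $C$ is promoted. Suppose that one is too small. Then $[m]\setminus C$ and $[m]\setminus C'$ meet in exactly $t$ elements, so $|C\cup C'|=m-t$. If $u\in C\cap C'$, then shifting $m$ to $u$ in one of these two sets gives an intersection of size $t-1$. So $C$ and $C'$ conflict, and $C'$ has been discarded.
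\end{proof}

Next suppose that $\U,\V$ are \emph{symmetric on} $[\ell]$, that is, invariant under all permutations of $[\ell]$, where $1\le\ell<m$. Put $z=\ell+1$. For $1\le c\le\ell$ let
\begin{align*}
\X_c(\U)&=\{A\in\U:z\notin A,\ |[z]\setminus A|=c,\ A-u+z\notin\U\text{ for }u\in A\cap[\ell]\},\\
\widehat\X_c(\U)&=\{A-u+z:A\in\X_c(\U),\ u\in A\cap[\ell]\}.
\end{align*}
For other $c$ these families are empty. As $\U$ is shifted, it is symmetric on $[z]$ if and only if every $\X_c(\U)$ is empty. With $e_c$ and $g$ computed from $y_1,\dots,y_\ell$, symmetry gives
\begin{equation}\label{eq:rho}
w(\widehat\X_c(\U))=\rho(c)\,w(\X_c(\U)),\qquad\text{where }\ \rho(c)=\frac{e_c}{y_ze_{c-1}}=\frac{g(c)}{c\,y_z}.
\end{equation}

\begin{lem}\label{lem:exchange}
Let $\widehat A\in\widehat\X_c(\U)$ and $c'=\ell-t+2-c$. Let $B$ belong to $\V$ or to some $\widehat\X_k(\V)$. If $|\widehat A\cap B|<t$, then $|\widehat A\cap B|=t-1$ and $B\in\X_{c'}(\V)\cup\widehat\X_{c'}(\V)$.
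\end{lem}

\begin{proof}
Write $\widehat A=A-u+z$ with $A\in\X_c(\U)$, and first let $B\in\V$. Then $u\in B$, $z\notin B$ and $|A\cap B|=t$. Since $B-u+z$ meets $A$ in $t-1$ elements, $B\in\X_k(\V)$ for some $k$.

If $v\in[\ell]$ were missed by both $A$ and $B$, then $A-u+v\in\U$ would meet $B$ in $t-1$ elements. If $v>z$ lay in both, then so would $A-v+z\in\U$. Hence $t=\ell-(c-1)-(k-1)$, that is, $k=c'$.

Now let $B=B_0-u'+z$ with $B_0\in\X_k(\V)$. Since $z\in\widehat A$, we have $|\widehat A\cap B|\ge|\widehat A\cap B_0|$, and the first case applies to $B_0$.
\end{proof}

\section{Maximum non-trivial $t$-intersecting family}\label{sec:nontrivial}

\begin{lem}\label{lem:reduce}
Let $\U\subseteq2^{[m]}$ be a shifted admissible up-set with $[t]\cup\{m\}\notin\U$. Let $\M$ be the family of boundary sets of size $(m-t)/2$. Suppose that $\M$ has an intersecting subfamily $\I$ with $y(\I)\ge p\,y(\M)$; this holds in particular if $\M=\emptyset$. Then some admissible family living on $[m-1]$ has measure at least $\mu(\U)$.
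\end{lem}

\begin{proof}
Promote $\I$ and discard $\M\setminus\I$. For each pair of distinct sizes with sum $m-t$, promote all boundary sets of the size with the larger total weight, and discard those of the other size. By Lemma~\ref{lem:boundary} the result is $t$-intersecting, and it lives on $[m-1]$. The promoted sets carry at least a proportion $p$ of $y(\C(\U))$, because $p\le1/2$. So the weight does not decrease.

As $\U$ is shifted and $[t]\cup\{m\}\notin\U$, every member containing $m$ has at least $t+2$ elements. So no set of size $t$ has been added.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
By Lemma~\ref{lem:resistant} it suffices to bound the weight of an admissible family. Among the admissible families of maximum weight, choose $\U$ living on $[m]$ with $m$ as small as possible. It is an up-set, and we may assume that it is shifted.

Suppose first that $[t]\cup\{m\}\in\U$. If $m=t+1$, then $\U\subseteq\cH(t+2)$. Otherwise $[t]\cup\{v\}\in\U$ for all $t<v\le m$. A member of $\U$ then either contains $[t]$ properly, or contains all of $[m]$ except one element of $[t]$. So $\U\subseteq\cH(m)$.

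Assume from now on that $[t]\cup\{m\}\notin\U$. By Lemma~\ref{lem:reduce} and the choice of $m$, we have $m=t+2i$ with $i\ge1$, the family $\M$ of boundary $i$-sets is non-empty, and
\begin{equation}\label{eq:share}
y(\I)<p\,y(\M)\quad\text{for every intersecting }\I\subseteq\M.
\end{equation}
Take for $\I$ the sets containing a uniformly random element of $[m-1]$. This gives $i/(m-1)<p$, that is,
\begin{equation}\label{eq:Y}
Y<1+\frac{t-1}i.
\end{equation}
In particular $t\ge2$, so the proof is complete for $t=1$.

Let $\ell\le m$ be largest such that $\U$ is symmetric on $[\ell]$. If $\ell\ge m-1$, then $\M=\binom{[m-1]}i$. So $\U$ contains $\B(m,i)$ and therefore equals it. We assume that $\ell\le m-2$ and derive a contradiction. Put $z=\ell+1$ and $\X_c=\X_c(\U)$.

\medskip\noindent\textbf{Step 1: $\X_c$ is non-empty only for $c=c_0:=(\ell-t+2)/2$.}
Suppose that $\X_c\ne\emptyset$ and $c'=\ell-t+2-c\ne c$. By Lemma~\ref{lem:exchange}, $(\U\setminus\X_{c'})\cup\widehat\X_c$ is admissible. So $\rho(c)w(\X_c)\le w(\X_{c'})$, and $\X_{c'}\ne\emptyset$. Exchanging $c$ and $c'$ and multiplying, we get $\rho(c)\rho(c')\le1$.

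On the other hand, $g(c)\ge\ell-c+1=t-1+c'$, likewise $g(c')\ge t-1+c$, and $c+c'\le2i$. By convexity of $\log(1+(t-1)/x)$ and by~\eqref{eq:Y},
\[
\rho(c)\rho(c')\ge\frac1{Y^2}\Bigl(1+\frac{t-1}c\Bigr)\Bigl(1+\frac{t-1}{c'}\Bigr)\ge\frac1{Y^2}\Bigl(1+\frac{t-1}i\Bigr)^2>1,
\]
a contradiction. Hence $c_0$ is an integer, $1\le c_0\le i$, and $\X:=\X_{c_0}$ is non-empty.

\medskip\noindent\textbf{Step 2: $\rho(c_0)\le Y$ and $Y\ge2$.}
Suppose that $\rho(c_0)>Y$. Introduce an auxiliary coordinate $m+1$ with $y_{m+1}=Y$, and let
\[
\U'=(\U\setminus\X)\cup\{A\cup\{m+1\}:A\in\U\cup\widehat\X\}.
\]
By Lemma~\ref{lem:exchange} this family is admissible, and
\[
\mu(\U')-\mu(\U)=p\bigl(\rho(c_0)-Y\bigr)\mu(\X)>0.
\]
No member of size $t+1$ contains $m+1$, and this remains true after taking the up-closure and shifting. As $m+1-t$ is odd, Lemma~\ref{lem:reduce} gives an admissible family on $[m]$ of measure at least $\mu(\U')$. This contradicts the choice of $\U$.

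So $\rho(c_0)\le Y$. If $Y=1$, then $\rho(c_0)=(t-1+c_0)/c_0>1$. Hence $Y\ge2$.

\medskip\noindent\textbf{Step 3: two intersecting subfamilies of $\M$.}
The family $\M$ is symmetric on $[\ell]$. Define
\begin{align*}
\E_0&=\{C\in\M:z\in C,\ C-z+u\notin\M\text{ for some }u\in[\ell]\setminus C\},\\
\E_1&=\{C\in\M:z\notin C,\ C-u+z\notin\M\text{ for some }u\in[\ell]\cap C\}.
\end{align*}
Then $\M\setminus(\E_0\cup\E_1)$ is symmetric on $[z]$.

Let $C\in\E_0$ and $D=C-z+u$. As $\U$ is shifted, $[m-1]\setminus D\notin\U$. Since $D\notin\M$, also $[m]\setminus D\notin\U$. Thus $[m]\setminus C$ lies in some $\X_c$, and $|C\cap[z]|=c_0$ by Step 1.

Let $C\in\E_1$ and $D=C-u+z$. As $\U$ is shifted, $[m]\setminus D\in\U$. Since $D\notin\M$, also $A=[m-1]\setminus D\in\U$. Now $A-u+z=[m-1]\setminus C\notin\U$, so again $|C\cap[z]|=c_0$. Moreover, $D$ meets every member of $\M$, because $A$ meets every member of $\U$ in at least $t$ elements. If $C'\in\M$ is disjoint from $C$, it follows that $z\in C'$. Then $C'-z+u$ is disjoint from $D$, so it is not in $\M$. Hence $C'\in\E_0$.

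Consequently, both of the families
\[
\I_0=\{C\in\M:z\in C\}\qquad\text{and}\qquad\I_1=(\I_0\setminus\E_0)\cup\E_1
\]
are intersecting.

\medskip\noindent\textbf{Step 4: a random choice.}
Put $k=i-c_0$ and $T=[z+1,m-1]$, so that $|T|=2k$. Let $\theta=2kp/i<1$. With probability $\theta$, let $\I$ consist of the members of $\M$ that contain a uniformly random element of $T$. Otherwise let $\I$ be $\I_0$ or $\I_1$ with equal probability.

A member of $\E_0\cup\E_1$ has exactly $k$ elements in $T$. So it belongs to $\I$ with probability $1/2\ge p$.

The rest of $\M$ splits into orbits under the permutations of $[z]$. Consider an orbit whose members have $c\le i$ elements in $[z]$. If $c\ge1$, the sets containing $z$ carry the proportion
\[
\pi(c)=\frac{y_ze_{c-1}}{y_ze_{c-1}+e_c}=\frac{c\,y_z}{c\,y_z+g(c)}
\]
of its weight. We put $\pi(0)=0$. Step 2 gives $g(c_0)\le c_0y_zY$. By Lemma~\ref{lem:sym}(ii), $g(c)$ is non-increasing and $c\,y_z+g(c)$ is non-decreasing. Using the first fact for $c\ge c_0$ and the second for $c\le c_0$, we get
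\[
\pi(c)\ge\frac c{i+c_0Y}.
\]
The inequality $1-\theta\ge p(i+c_0Y)/i$ is equivalent to $kY\ge2k$, so it holds. Each member of the orbit has $i-c$ elements in $T$. Therefore the expected proportion of the orbit's weight in $\I$ is
\[
(1-\theta)\pi(c)+\frac{p(i-c)}i\ge\frac{pc}i+\frac{p(i-c)}i=p.
\]
So the expectation of $y(\I)$ is at least $p\,y(\M)$. This contradicts~\eqref{eq:share}.
\end{proof}

\section{Maximum cross $t$-intersecting pairs}\label{sec:cross}

We need two inequalities of the kind that relate the mode and the mean of a sum of independent indicators (cf.\ Darroch~\cite{Darroch} and Samuels~\cite{Samuels}).

\begin{lem}\label{lem:mode}
Let $1\le y_1\le\dots\le y_m=Y$.
\begin{itemize}
\item[(i)] Let $1\le c\le\ell\le m$, and let $x=e_c/e_{c-1}$ be computed from $y_1,\dots,y_\ell$. Then
\[
c\ge\psi(x):=\frac1{1+x}+\sum_{u\le\ell}\frac{y_u}{y_u+x}.
\]
\item[(ii)] Let $Y>1$ and $i\ge1$. If $E_i\ge Y^2E_{i-1}$ for the variables $y_1,\dots,y_{m-1}$, then
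\[
i\le\frac1{Y^2-1}+\sum_{u\le m}\frac{y_u}{y_u+Y^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Add a variable $y_0=1$. Choose a $c$-set $C\subseteq\{0,\dots,\ell\}$ with probability proportional to $y^C$. Then $\Pr(u\in C)=y_u/(y_u+x_u)$, where $x_u$ is the ratio $e_c/e_{c-1}$ for the variables other than $y_u$. Lemma~\ref{lem:sym}(iii) gives $x_u\le x$. Now sum over $u$.

(ii) Choose $C\subseteq[m]$ with $|C|\le i$, with probability proportional to $y^C$. Then $\Pr(u\in C)=y_u/(y_u+x_u)$, where $x_u$ is the ratio $E_i/E_{i-1}$ for the variables other than $y_u$. Lemma~\ref{lem:sym}(iii) gives $x_u\ge Y^2$. It also gives $\Pr(|C|\le i-k)\le Y^{-2k}$ for $k\ge1$. Add the resulting bounds for the expectations of $|C|$ and of $i-|C|$.
\end{proof}

\begin{prop}\label{prop:cross}
Let $\U,\V\subseteq2^{[r]}$ be shifted up-sets that maximize $w(\U)w(\V)$ among all cross $t$-intersecting pairs. Let $m$ be least such that both live on $[m]$. If $Y=y_m\ge2$, then $\U=\B(m,i)$ and $\V=\B(m,j)$ for some $i,j\ge0$ with $i+j=m-t$.
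\end{prop}

\begin{proof}
\textbf{Step 1: the boundary is heavy.}
At least one of the boundaries is non-empty. Choose $i,j$ with $i+j=m-t$ such that $\C(\U)$ contains an $i$-set or $\C(\V)$ contains a $j$-set. Let $\alpha\,w(\U)$ be the total weight $\sum y^C$ of the $i$-sets in $\C(\U)$. Define $\beta\,w(\V)$ likewise for the $j$-sets in $\C(\V)$. Promoting one class and discarding the other gives, by Lemma~\ref{lem:boundary},
\[
(1+Y\alpha)(1-\beta)\le1,\qquad(1-\alpha)(1+Y\beta)\le1.
\]
So $\alpha$ and $\beta$ are both positive. If $\alpha\le\beta$, the second inequality gives $Y(1/\alpha-1)\le1/\beta\le1/\alpha$. The other case is symmetric. Hence
\begin{equation}\label{eq:alpha}
\alpha,\beta\ge1-\frac1Y\ge\frac12.
\end{equation}

If $\C(\U)$ contained sets of two sizes, then by~\eqref{eq:alpha} every member of $\U$ would contain $m$. As $\U$ is shifted, this forces $\U=\{[m]\}$, whose boundary is a single set. So all sets in $\C(\U)$ have size $i$. Likewise all sets in $\C(\V)$ have size $j$.

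Let $\U_0$ consist of the members of $\U$ avoiding $m$, with weights computed on $[m-1]$. Then $w(\U)=y(\C(\U))+(1+Y)w(\U_0)$. So~\eqref{eq:alpha} gives
\begin{equation}\label{eq:U0}
y(\C(\U))\ge(Y^2-1)\,w(\U_0).
\end{equation}
It also shows that the members avoiding $m$ have weight $Yw(\U_0)\le p\,w(\U)$. Since $\U$ is shifted and $y_v\le Y$, it follows that
\begin{equation}\label{eq:avoid}
w(\{A\in\U:v\notin A\})\le p\,w(\U)\qquad\text{for every }v\le m.
\end{equation}
The same statements hold for $\V$. An estimate of the type~\eqref{eq:avoid} is also used in~\cite{PT}.

\medskip\noindent\textbf{Step 2: a bound on the radii.}
In this step $e_k$ and $E_k$ are computed from $y_1,\dots,y_{m-1}$. If $D$ is a proper subset of a member of $\C(\U)$, then $[m-1]\setminus D\in\U_0$, because $\U$ is a shifted up-set. By Lemma~\ref{lem:sym}(i), these sets have total weight at least $y(\C(\U))E_{i-1}/e_i$. With~\eqref{eq:U0} we obtain $E_i\ge Y^2E_{i-1}$, and the same holds for $j$. Put $q=\max\{i,j\}$. Lemma~\ref{lem:mode}(ii) yields
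\begin{equation}\label{eq:radius}
q\le\frac1{Y^2-1}+\sum_{u\le m}\frac{y_u}{y_u+Y^2}.
\end{equation}

If $\U\subseteq\B(m,i)$ and $\V\subseteq\B(m,j)$, then we are done by maximality. Suppose therefore, without loss of generality, that some member of $\U$ misses more than $i$ elements of $[m]$. Since all boundary sets have size $i$, some member of $\U_0$ misses at least $i$ elements of $[m-1]$. As $\U$ is a shifted up-set,
\[
A_0=[m-1]\setminus D_0\in\U_0,\qquad\text{where }D_0=[m-i,m-1].
\]
Here $i\ge1$, since otherwise $\C(\U)=\{\emptyset\}$ and $[m-1]\notin\U$. The set $A_0$ was not counted above, and $y(\C(\U))\le e_i$. So~\eqref{eq:U0} gives the stronger bound
\begin{equation}\label{eq:strong}
e_i\ge(Y^2-1)\bigl(E_{i-1}+y^{D_0}\bigr).
\end{equation}

Let $\ell\le m$ be largest such that both families are symmetric on $[\ell]$, and put $d=m-\ell$. We claim that $d\ge3$. Some $j$-subset of $[m-2]$ is disjoint from $D_0$, and its complement in $[m]$ meets $A_0$ in only $t-1$ elements. If $\V$ were symmetric on $[m-2]$, then every set in $\C(\V)$ would therefore contain $m-1$. By~\eqref{eq:avoid} this would give $\beta\le p\le1/3$, contrary to~\eqref{eq:alpha}.

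\medskip\noindent\textbf{Step 3: pushing--pulling.}
Put $z=\ell+1$ and
\[
S=\ell-t+2=i+j+2-d.
\]
There are $c,c'$ with $c+c'=S$ such that $\X_c(\U)$ or $\X_{c'}(\V)$ is non-empty. Let $\alpha'$ and $\beta'$ be the proportions of $w(\U)$ and $w(\V)$ that these two families carry. By Lemma~\ref{lem:exchange}, we may add $\widehat\X_c(\U)$ to $\U$ and remove $\X_{c'}(\V)$ from $\V$, or do the reverse. Hence both families are non-empty, so $1\le c,c'\le\ell$ and $S\ge2$, and
\[
(1+\rho(c)\alpha')(1-\beta')\le1,\qquad(1-\alpha')(1+\rho(c')\beta')\le1.
\]
These inequalities imply $\rho(c)\rho(c')(1-\alpha')(1-\beta')\le1$. By~\eqref{eq:avoid} we have $\alpha',\beta'\le p$. So $x=y_z\rho(c)$ and $x'=y_z\rho(c')$ satisfy
\[
xx'\le R^2,\qquad\text{where }R=y_z(1+1/Y).
\]

For $0<y\le R$ and $xx'\le R^2$ we have the elementary inequality
\[
\frac y{y+x}+\frac y{y+x'}\ge\frac{2y}{y+R}.
\]
Applying it to every term of $\psi$, and using~\eqref{eq:rho} and Lemma~\ref{lem:mode}(i), we get
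\begin{equation}\label{eq:psi}
\frac1{1+R}+\sum_{u\le\ell}\frac{y_u}{y_u+R}\le\frac{\psi(x)+\psi(x')}2\le\frac S2.
\end{equation}
We now derive a contradiction from~\eqref{eq:radius}, \eqref{eq:strong} and~\eqref{eq:psi}. Recall that $q\ge(S+d-2)/2$ and $d\ge3$.

\medskip\noindent\textbf{Case 1: $Y\ge3$.}
Each term of the sum in~\eqref{eq:radius} is at most $1/4$. So
\[
\sum_{u\le\ell}\frac{y_u}{y_u+Y^2}\ge\frac{S+d-2}2-\frac18-\frac d4\ge\frac S2-\frac38.
\]
Since $R\le Y+1$ and $y_u\le Y$, we have
\[
\frac{y_u+Y^2}{y_u+R}\ge\frac{Y(Y+1)}{2Y+1}\ge\frac{12}7.
\]
So the left side of~\eqref{eq:psi} exceeds $\frac{12}7(\frac S2-\frac38)$. This is larger than $S/2$, as $S\ge2$.

\medskip\noindent\textbf{Case 2: $Y=2$ and $y_z=1$.}
Now $y_1=\dots=y_z=1$ and $R=3/2$. Inequality~\eqref{eq:radius} gives
\[
\frac{\ell+1}5\ge\frac{S+d-2}2-\frac d3\ge\frac{S-1}2,
\]
while~\eqref{eq:psi} gives $(\ell+1)/5\le S/4$. Thus $S=2$ and $\ell+1=5/2$, which is impossible.

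\medskip\noindent\textbf{Case 3: $Y=y_z=2$.}
Let $L$ of the numbers $y_1,\dots,y_{m-1}$ equal $1$ and let $N$ of them equal $2$. Then $N\ge d-1\ge2$ and $R=3$. Inequalities~\eqref{eq:radius} and~\eqref{eq:psi} become
\begin{equation}\label{eq:LN}
3L+5N\ge15q-10,\qquad5L+8N\le10(i+j)+7-2d\le10(i+j)+1.
\end{equation}
Since $5L+8N\ge\frac85(3L+5N)$, we get $24q-16\le10(i+j)+1$. As $i+j=S+d-2\ge3$, this forces $i=j=q\in\{2,3,4\}$. By~\eqref{eq:strong},
\begin{equation}\label{eq:last}
e_i-3E_{i-1}\ge3y^{D_0},
\end{equation}
where $e_k$ is the coefficient of $\lambda^k$ in $(1+\lambda)^L(1+2\lambda)^N$.

If $i=2$, then $e_1=L+2N\le10$ by~\eqref{eq:LN}, and $e_2=\binom{e_1}2-N$. Hence $e_2-3E_1<12=3y^{D_0}$, contrary to~\eqref{eq:last}.

For $i=3$ and $i=4$, the following table lists all solutions of~\eqref{eq:LN} with $N\ge2$.
\[
\begin{array}{c|ccccccc|cc}
i&3&3&3&3&3&3&3&4&4\\
(L,N)&(9,2)&(7,3)&(5,4)&(4,5)&(2,6)&(0,7)&(1,7)&(5,7)&(0,10)\\\hline
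e_i&264&253&242&304&292&280&364&2945&3360\\
3E_{i-1}&270&267&264&303&300&297&342&3102&3483
\end{array}
\]
The difference $e_i-3E_{i-1}$ is positive only for $(4,5)$ and $(1,7)$. There it equals $1$ and $22$, while $3y^{D_0}=24$. So~\eqref{eq:last} fails in every case, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $\F,\G$ be an extremal pair. Apply coordinate-wise shifts until both families are coordinate-wise shifted. By Lemma~\ref{lem:projection} and extremality, they now have the form $\U(\n),\V(\n)$, where $\U,\V$ are up-sets that maximize $w(\U)w(\V)$ among cross $t$-intersecting pairs. Apply shifts $S_{uv}$ until $\U,\V$ are shifted, and let $m$ be least such that both live on $[m]$.

If $n_m\ge3$, then Proposition~\ref{prop:cross} shows that $\U,\V$ is a pair $\B(m,i),\B(m,j)$ with $i+j=m-t$. If $n_m=2$, then all subsets of $[m]$ have the same weight. In this case we use the theorem of Matsumoto and Tokushige~\cite{MT} on cross $t$-intersecting families in $2^{[m]}$. It states that the maximum product of sizes is attained by $\B(m,i)$ taken twice when $m=t+2i$. When $m=t+2i+1$, it is attained either by $\B(m-1,i)$ taken twice or by the pair $\B(m,i),\B(m,i+1)$. This proves the inequality in all cases.

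Finally, let $n_1\ge3$. For $t=1$ we have $n_1>t+1$, and the uniqueness is the theorem of Pach and Tardos~\cite{PT} quoted in the introduction. For $t\ge2$, the final pair $\U,\V$ is a pair of balls by Proposition~\ref{prop:cross}. Undoing the shifts one at a time with Lemma~\ref{lem:reverse}, we conclude that $\F,\G$ is a pair of balls.
\end{proof}

\end{document}
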